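# Sharp thresholds for computing non-selfadjoint spectra in one limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösler proved that the spectrum of a selfadjoint operator with convex extended essential spectrum can be computed in one limit. We extend this to operators with imaginary part in the Matsaev ideal, and show that no weaker bound on the singular values suffices. For Schrödinger operators on $\mathbb R^d$ with bounded, uniformly continuous potentials satisfying $|\operatorname{Im}V(x)|\le w(|x|)$, with $w$ nonincreasing, we prove that the Solvability Complexity Index is $1$ if $\int_1^\infty w(r)\,dr/r<\infty$ and $2$ otherwise. We also settle the open problem of determining the index for bounded potentials with prescribed local variation bounds: it is $2$.

## 1. Introduction

### Setting

We use the Solvability Complexity Index (SCI) as in [1, 14]. An algorithm reads finitely many evaluations of its input and performs finitely many arithmetic operations and comparisons on their real and imaginary parts. The SCI of a class is the least number of successive limits of algorithms needed to obtain the spectrum of every member. Our lower bounds use only the following property:

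> **(F)** If another input in the class agrees with $A$ on the finitely many evaluations read on input $A$, the two outputs are equal.

For closed $X,Y\subset\mathbb C$, let $\mathsf d(X,Y)$ be the Hausdorff distance between $X\cup\{\infty\}$ and $Y\cup\{\infty\}$ in the chordal metric $|z-z'|(1+|z|^2)^{-1/2}(1+|z'|^2)^{-1/2}$. Thus $X_n\to X$ means that all finite subsequential limits of points $z_n\in X_n$ lie in $X$, and that $\operatorname{dist}(z,X_n)\to0$ for each $z\in X$. For nonempty sets this is the Attouch–Wets convergence used in [1, 14].

Let $\mathcal H$ be an infinite-dimensional Hilbert space, and let $\mathcal H_1\subset\mathcal H_2\subset\cdots$ be finite-dimensional subspaces with dense union $\mathcal D$ and orthogonal projections $P_n$. For an operator $A$, the evaluations are the entries of $A_n=P_nA|_{\mathcal H_n}$ in fixed orthonormal bases. For $H=-\Delta+V$ on $L^2(\mathbb R^d)$, they are the point values of $V$.

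For selfadjoint $T$, let $\widehat\sigma_e(T)$ be the essential spectrum $\sigma_e(T)$, with $+\infty$ added if $T$ is unbounded above and $-\infty$ added if it is unbounded below. Put
$$\Omega_1=\{T=T^*:\ \mathcal D\text{ is a core for }T,\ \widehat\sigma_e(T)\text{ is an interval}\}.$$

### Previous results

Rösler's main theorem [14] is that $\Omega_1$ has SCI $1$. He extends it to certain bounded, relatively compact perturbations of semibounded $T\in\Omega_1$, assuming $\sigma(T)=\sigma_e(T)$ and that the decomposition is supplied. For non-selfadjoint finite sections, Bögli [3] and Bögli, Marletta and Tretter [4] confine spectral pollution to the limiting essential spectrum and the essential numerical range, and approximate the isolated eigenvalues outside these sets.

For Schrödinger operators the following is known.

* Rösler obtains SCI $1$ for compactly supported complex potentials with a $C^1$ bound. The published version of [14] extends this to decaying potentials.
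* Ben-Artzi, Colbrook, Hansen, Nevanlinna and Seidel [1] show that two limits suffice for bounded potentials with known local variation bounds. One limit suffices if a bound for the resolvent in terms of the distance to the spectrum is also given, as it is for real $V$. Colbrook and Hansen [7] treat more general differential operators under such resolvent bounds. Whether the index is $1$ or $2$ without a resolvent bound is stated as an open problem in [14].
* Ben-Artzi, Marletta and Rösler [2] obtain SCI $1$ for sufficiently regular complex periodic potentials, and SCI $2$ when an uncontrolled local singularity is allowed.

The recent papers [5, 6] concern spectral and pseudospectral enclosures, and spectral types of selfadjoint operators. To my knowledge the problem above has remained open.

### New results

Write $s_j(K)$ for the singular values of $K$. The *Matsaev ideal* $\mathfrak S_\omega$ consists of the compact operators with finite norm
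$$\|K\|_\omega=\sum_{j\ge1}s_j(K)/j .$$
It contains every Schatten class $\mathfrak S_p$ with $p<\infty$.

**Theorem A.**

1. *Consider all $A=T+iB$, with $T\in\Omega_1$ and $B$ bounded and selfadjoint, such that either*

   *(a) $B\in\mathfrak S_\omega$, or*

   *(b) $T$ is semibounded and $(|T|+1)^{-1/2}B(|T|+1)^{-1/2}\in\mathfrak S_\omega$.*

   *Then $\sigma(A_n)\to\sigma(A)$, and this class has SCI $1$.*

2. *Let $\beta_1\ge\beta_2\ge\dots>0$ tend to zero. The class*
$$\mathcal A_\beta=\{T+iB:\ T\in\Omega_1,\ B=B^*,\ s_j(B)\le\beta_j\text{ for all }j\}$$
*has SCI $1$ if $\sum\beta_j/j<\infty$, and SCI $2$ otherwise. The lower bound already holds for bounded $T$.*

Rösler's main theorem is the case $B=0$. Part 1 covers $T+K$ for all $T\in\Omega_1$ and $K\in\mathfrak S_\omega$, since $\operatorname{Re}K$ can be absorbed into $T$. Part 2 shows that for general compact perturbations his hypothesis $\sigma(T)=\sigma_e(T)$ cannot be dropped.

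Fix $d\ge1$, and let $\mathcal U$ be the set of bounded, uniformly continuous $V:\mathbb R^d\to\mathbb C$. Let $N_V(t)$ be the number of cubes $k+[0,1)^d$, $k\in\mathbb Z^d$, containing a point where $|\operatorname{Im}V|>t$.

**Theorem B.**

1. *The class of all $V\in\mathcal U$ with*
$$\int_0^1\log(2+N_V(t))\,dt<\infty\tag{1}$$
*has SCI $1$. The algorithm is given no bound on $V$, on its modulus of continuity, or on the integral.*

2. *Let $w:[0,\infty)\to(0,\infty)$ be nonincreasing. The class*
$$\mathcal U_w=\{V\in\mathcal U:\ |\operatorname{Im}V(x)|\le w(|x|)\text{ for all }x\}$$
*has SCI $1$ if $\int_1^\infty w(r)\,dr/r<\infty$, and SCI $2$ otherwise.*

3. *The class of all continuous complex potentials vanishing at infinity has SCI $1$.*

For example, $w(r)=(\log(e+r))^{-p}$ gives SCI $1$ for $p>1$ and SCI $2$ for $0\le p\le1$. In parts 1 and 2 the real part of $V$ need not decay, and the essential spectrum may have gaps. Part 3 is a small complement to [14], requiring neither a derivative bound nor a decay rate.

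Let $\operatorname{TV}_r(V)$ denote the Hardy–Krause variation of $V$ on $[-r,r]^d$, the notion of variation used in [1].

**Theorem C.** *Let $\phi:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. Let $w$ be as above, with $\int_1^\infty w(r)\,dr/r=\infty$. Fix $m\in\mathbb N$ and $\eta>0$. No sequence of algorithms satisfying (F) converges to $\sigma(-\Delta+V)$ for all smooth $V$ such that*
$$\|V\|_{C^m}\le\eta,\qquad |\operatorname{Im}V(x)|\le w(|x|)\ \ (x\in\mathbb R^d),\qquad \operatorname{TV}_r(V)\le\phi(r)\ \ (r>0).$$

Together with the two-limit upper bound of [1], this solves the open problem: the bounded potentials with $\operatorname{TV}_r(V)\le\phi(r)$ have SCI exactly $2$, in every dimension.

None of the classes in Theorems A and B has SCI $0$. Finitely many evaluations cannot distinguish the zero operator from a suitable rank-one projection, or the zero potential from a real well with a negative eigenvalue.

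### Notation

Put $\gamma_A(z)=\|(A-z)^{-1}\|^{-1}$, with value $0$ on $\sigma(A)$, and $\nu(A)=\inf_{\|u\|=1}\|Au\|$. The function $\gamma_A$ is $1$-Lipschitz, and
$$\gamma_A(z)=\min\{\nu(A-z),\nu(A^*-\bar z)\}\le\operatorname{dist}(z,\sigma(A)).$$
The two numbers in the minimum agree if $z\notin\sigma(A)$ or if $A$ is a matrix. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and
$$\mathbb G_n=\{z\in n^{-1}(\mathbb Z+i\mathbb Z):|z|\le n\}.$$

## 2. A resolvent estimate

The method of this section, which bounds the resolvent through the nilpotent part of a Schur form, goes back to Henrici [11] and was developed by Gil' [9]. The first lemma is a form of Matsaev's inequality [10, Ch. III]. Let $R^\triangle$ denote the strictly upper triangular part of a matrix $R$.

**Lemma 1.** $\|R^\triangle\|\le2\|R\|_\omega$.

*Proof.* For unit vectors $x,y$ we have $\langle R^\triangle x,y\rangle=\operatorname{tr}(RY)$, where $Y_{ji}=x_j\bar y_i$ for $i<j$ and $Y_{ji}=0$ otherwise. Give the index $i$ the weight $(|x_i|^2+|y_i|^2)/2$. The total weight is $1$.

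Fix $m\ge1$. For $l=1,\dots,m-1$, mark the first index at which the cumulative weight reaches $l/m$. This partitions the indices into at most $2m-1$ intervals, each either a marked singleton or of weight at most $1/m$.

The diagonal block of $Y$ on a singleton is zero. On any other interval $I$ its norm is at most $\|x_I\|\|y_I\|\le1/m$. The rest of $Y$ has rank at most $2m-2$, because its first block row is zero and each other block row has rank at most one. Hence $s_{2m-1}(Y)\le1/m$, and so $s_j(Y)\le2/j$ for all $j$. Now use von Neumann's inequality $|\operatorname{tr}(RY)|\le\sum s_j(R)s_j(Y)$. ∎

Say that a selfadjoint operator $K$ has *type $(a,\varepsilon)$* if $K=F+R$ with $F,R$ selfadjoint, $\|F\|_2\le a$ and $\|R\|_\omega\le\varepsilon$. We use two facts.

* If $\|X\|\le1$, then $\pm X^*KX$ also has type $(a,\varepsilon)$.
* If $K=K^*\in\mathfrak S_\omega$ and $\varepsilon>0$, then $K$ has type $(a,\varepsilon)$ for some $a$. Indeed, split off the $r$ eigenvalues of largest modulus; by dominated convergence, $\sum_js_{r+j}(K)/j\to0$ as $r\to\infty$.

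Set $\theta(a,\varepsilon)=\varepsilon\exp(-1-a^2/\varepsilon^2)$.

**Lemma 2.** *Let $G$ be a bounded operator on a separable Hilbert space, with $\operatorname{Im}G$ of type $(a,\varepsilon)$. If $\gamma_G(z)<\theta(a,\varepsilon)$, then $\operatorname{dist}(z,\sigma(G))\le5\varepsilon$.*

*Proof.* We assume $\operatorname{dist}(z,\sigma(G))>5\varepsilon$ and show that $\gamma_G(z)\ge\theta(a,\varepsilon)$.

First let $G$ be an $n\times n$ matrix, with $\operatorname{Im}G=F+R$ as above. In a Schur basis,
$$G=D+2iF^\triangle+2iR^\triangle,$$
where $D$ is the diagonal matrix of eigenvalues. By Lemma 1, the upper triangular matrix $U=D-z+2iR^\triangle$ satisfies $\|U^{-1}\|\le1/\varepsilon$. We have $G-z=U(I+Q)$, where $Q=2iU^{-1}F^\triangle$ is strictly upper triangular and $\|Q\|_2^2\le2a^2/\varepsilon^2$.

The singular values $t_1\ge\dots\ge t_n$ of $I+Q$ have product $1$, and $\sum t_j^2=n+\|Q\|_2^2$. This gives Carleman's bound
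$$\|(I+Q)^{-1}\|^2=\prod_{j<n}t_j^2\le\exp\sum_{j<n}(t_j^2-1)\le\exp(1+\|Q\|_2^2).$$
Hence $\gamma_G(z)\ge\theta(a,\varepsilon)$.

In infinite dimensions, the Weyl–von Neumann theorem applied to $\operatorname{Re}G$ gives $G=D+K$, with $D$ diagonal in some orthonormal basis and $K$ compact. Let $E_n$ project onto the first $n$ basis vectors. The compression $G_n$ of $G$ to $\operatorname{ran}E_n$ is a direct summand of $D+E_nKE_n$, which tends to $G$ in norm. By upper semicontinuity of the spectrum, $\operatorname{dist}(z,\sigma(G_n))>5\varepsilon$ for large $n$. The matrix case gives
$$\|E_n(G-z)E_nu\|\ge\theta(a,\varepsilon)\|E_nu\|.$$
Letting $n\to\infty$ yields $\gamma_G(z)=\nu(G-z)\ge\theta(a,\varepsilon)$. ∎

**Lemma 3.** *Let $A=T+iB$, with $T,B$ selfadjoint, $B$ bounded, and $T+c\ge1$. Suppose that $C=(T+c)^{-1/2}B(T+c)^{-1/2}$ has type $(a,\varepsilon)$. Let $L\ge1$ and $10\varepsilon L\le1$. Then*
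$$|z+c|\le L,\quad\gamma_A(z)<\tfrac12\theta(a,\varepsilon)\quad\Longrightarrow\quad\operatorname{dist}(z,\sigma(A))\le10\varepsilon L^2 .$$

*Proof.* We may assume $z\notin\sigma(A)$. Both $A+c$ and its adjoint have real part at least $1$. Hence $G=(A+c)^{-1}$ is a contraction, and $\gamma_A(z)\ge1-\operatorname{Re}(z+c)$. As $\gamma_A(z)<1/2$, the number $\mu=(z+c)^{-1}$ satisfies $1/L\le|\mu|\le2$.

The operator $X=(T+c)^{1/2}G$ is a contraction, since $\|Xf\|^2=\operatorname{Re}\langle f,Gf\rangle$. Thus $\operatorname{Im}G=-G^*BG=-X^*CX$ has type $(a,\varepsilon)$. On $\operatorname{dom}A$ we have $G-\mu=-\mu G(A-z)$, so
$$\gamma_G(\mu)\le2\gamma_A(z)<\theta(a,\varepsilon).$$
By Lemma 2 there is $\mu'\in\sigma(G)$ with $|\mu'-\mu|\le5\varepsilon\le1/(2L)$. Then $1/\mu'-c\in\sigma(A)$, and $|1/\mu'-1/\mu|\le10\varepsilon L^2$. ∎

## 3. The upper bounds in Theorem A

The next proof uses the essential numerical range argument of [4, 14].

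**Proposition 4.** *Let $A$ be as in Theorem A(1), but with "in $\mathfrak S_\omega$" weakened to "compact" in (a) and (b). Then $\gamma_{A_n}\to\gamma_A$ locally uniformly.*

*Proof.* In both cases the resolvents of $A$ and $T$ differ by a compact operator. So $\sigma_e(T)\subset\sigma(A)$ by Weyl's theorem.

*Claim.* If $y_n\in\operatorname{dom}T$ are unit vectors, $y_n\rightharpoonup0$, and $\langle Ay_n,y_n\rangle\to\lambda\in\mathbb C$, then $\lambda\in\sigma_e(T)$.

First, $\langle By_n,y_n\rangle\to0$. In case (b) this holds because $(|T|+1)^{1/2}y_n$ is bounded, and therefore weakly null. Thus $\lambda=\lim\langle Ty_n,y_n\rangle$ is real. If $\lambda\notin\sigma_e(T)$, the closed interval $\widehat\sigma_e(T)$ lies on one side of $\lambda$, say in $(b,\infty]$ with $b>\lambda$. Then the negative part of $T-b$ has finite rank, which forces $\lambda\ge b$. This contradiction proves the claim.

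Since the functions are $1$-Lipschitz, it suffices to prove pointwise convergence. The space $\mathcal D$ is a core for $A$ and for $A^*=T-iB$. Testing on its elements gives $\limsup\gamma_{A_n}(z)\le\gamma_A(z)$.

Let $\ell=\liminf\gamma_{A_n}(z)$. Along a subsequence, choose unit vectors $u_n\in\mathcal H_n$ such that $f_n=(A_n-z)u_n$ satisfies $\|f_n\|\to\ell$, and such that $u_n\rightharpoonup u$ and $f_n\rightharpoonup f$. For $v\in\mathcal D$ we get $\langle u,(A^*-\bar z)v\rangle=\langle f,v\rangle$. Hence $u\in\operatorname{dom}A$ and $(A-z)u=f$.

Choose $v_n\in\mathcal H_n$ tending to $u$ in the graph norm, and put $y_n=u_n-v_n$. Then
$$y_n\rightharpoonup0,\qquad\|y_n\|^2\to1-\|u\|^2,\qquad\|(A_n-z)y_n\|^2\to\ell^2-\|f\|^2 .$$
Also $|\langle(A-z)y_n,y_n\rangle|\le\|(A_n-z)y_n\|\|y_n\|$. If $\|u\|<1$, the quotients $\langle Ay_n,y_n\rangle/\|y_n\|^2$ are therefore bounded, and by the claim their limit points lie in $\sigma(A)$. Consequently
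$$\ell^2-\|f\|^2\ge\gamma_A(z)^2(1-\|u\|^2).$$
This also holds if $\|u\|=1$. Adding $\|f\|^2\ge\gamma_A(z)^2\|u\|^2$ gives $\ell\ge\gamma_A(z)$. ∎

**Proof of Theorem A(1).** We use Rösler's algorithm
$$\Gamma_n(A)=\{z\in\mathbb G_n:\gamma_{A_n}(z)\le1/n\}.$$
It is arithmetic, because $\gamma_{A_n}(z)>q$ means that $(A_n-z)^*(A_n-z)-q^2$ is positive definite. By Proposition 4, all subsequential limits of points of $\Gamma_n(A)$ or of $\sigma(A_n)$ lie in $\sigma(A)$.

Conversely, let $z\in\sigma(A)$, so that $\gamma_{A_n}(z)\to0$. Fix a small $\varepsilon>0$.

In case (a), the matrices $B_n=\operatorname{Im}A_n$ have type $(a,\varepsilon)$ with $a$ independent of $n$. Lemma 2 gives $\operatorname{dist}(z,\sigma(A_n))\le5\varepsilon$ for large $n$.

In case (b), replace $A$ by $-A$ if necessary and choose $c$ with $T+c\ge1$. The operator $C$ of Lemma 3 lies in $\mathfrak S_\omega$. The map $Y_n=(T+c)^{1/2}(T_n+c)^{-1/2}:\mathcal H_n\to\mathcal H$ is an isometry, and
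$$(T_n+c)^{-1/2}B_n(T_n+c)^{-1/2}=Y_n^*CY_n .$$
So Lemma 3 applies to $A_n$, with $a$ independent of $n$ and $L=1+|z+c|$. It gives $\operatorname{dist}(z,\sigma(A_n))\le10\varepsilon L^2$ for large $n$.

In both cases $\operatorname{dist}(z,\sigma(A_n))\to0$. Since $\Gamma_n(A)$ contains every point of $\mathbb G_n$ within $1/n$ of $\sigma(A_n)$, also $\operatorname{dist}(z,\Gamma_n(A))\to0$. ∎

This includes the convergent case of Theorem A(2). The bound $\operatorname{SCI}(\mathcal A_\beta)\le2$ follows from Proposition 4 and the next lemma, whose two-threshold device comes from [1].

**Lemma 5.** *Suppose that for each input $A$ there are functions $g_n\to\gamma_A$ pointwise, and that an algorithm decides whether $g_n(z)\le q$ for $z\in\mathbb Q+i\mathbb Q$ and rational $q>0$. Then the SCI is at most $2$.*

*Proof.* For $z\in\mathbb G_k$, find the largest $j\le n$ with $g_j(z)\notin(2/k,3/k]$. Put $z$ in $\Gamma_{k,n}$ if such a $j$ exists and $g_j(z)\le2/k$. A convergent sequence cannot be both $\le2/k$ infinitely often and $>3/k$ infinitely often. So $\Gamma_{k,n}$ is eventually constant in $n$, with final value $\Gamma_k$ satisfying
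$$\{z\in\mathbb G_k:\gamma_A(z)<2/k\}\subset\Gamma_k\subset\{z:\gamma_A(z)\le3/k\}.$$
Hence $\Gamma_k\to\sigma(A)$. ∎

## 4. The lower bound in Theorem A

Assume $\sum\beta_j/j=\infty$. The following matrices are a variant of the classical examples for triangular truncation [10, 12].

**Lemma 6.** *For each $m\ge0$ there is a nilpotent matrix $Z$ with $\|\operatorname{Re}Z\|=1$, $1\in\sigma(\operatorname{Re}Z)$, and $s_j(\operatorname{Im}Z)\le\beta_{m+j}$ for all $j$.*

*Proof.* Let $n=4q$. For $1\le l\le q$ put $\vartheta_l=(2l-1)\pi/n$ and $v_l=n^{-1/2}(e^{ij\vartheta_l})_{j=1}^n$. The $2q$ vectors $v_l,\bar v_l$ are orthonormal. The Hermitian matrix
$$B=\sum_{l=1}^q\beta_{m+2l}(v_lv_l^*-\bar v_l\bar v_l^*)$$
has zero diagonal, and $s_j(B)\le\beta_{m+j}$. The matrix $Z=2iB^\triangle$ is nilpotent, $\operatorname{Im}Z=B$, and
$$Z_{jk}=\frac4n\sum_l\beta_{m+2l}\sin((k-j)\vartheta_l)\qquad(j<k).$$
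Let $e=n^{-1/2}(1,\dots,1)$. We use the identity
$$\sum_{h=1}^{n-1}(n-h)\sin h\vartheta=\frac{n\sin\vartheta-\sin n\vartheta}{4\sin^2(\vartheta/2)}$$
and the inequality $\cot x\ge\pi/(4x)$ on $(0,\pi/4]$. They give
$$\langle Ze,e\rangle=\frac2n\sum_{l=1}^q\beta_{m+2l}\cot\frac{\vartheta_l}2\ge\sum_{l=1}^q\frac{\beta_{m+2l}}{2l-1}.$$
The last sum diverges as $q\to\infty$, so $\|\operatorname{Re}Z\|\ge1$ for large $q$. Divide $Z$ by $\pm\|\operatorname{Re}Z\|$, with the appropriate sign. ∎

Suppose that $\Gamma_n(A)\to\sigma(A)$ for all bounded $A\in\mathcal A_\beta$. Choose an orthonormal basis of $\mathcal H$ in which every $\mathcal H_n$ is spanned by an initial segment. Starting from $A^{(0)}=0$, we construct
$$A^{(k)}=Z_1\oplus\dots\oplus Z_k\oplus0\in\mathcal A_\beta$$
with nilpotent blocks of total size $m_k$.

Since $\sigma(A^{(k)})=\{0\}$, there is $n_k>k$ with $\operatorname{dist}(1,\Gamma_{n_k}(A^{(k)}))>1/2$. The evaluations read in this computation involve only the first $m_k+p$ basis vectors, for some $p$. Let $Z_{k+1}=0_p\oplus Z$, where $Z$ comes from Lemma 6 with $m=m_k$.

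Put $A=\bigoplus_kZ_k$. Listed block by block, the singular values of $\operatorname{Im}A$ are termwise at most $\beta_j$. Hence $s_j(\operatorname{Im}A)\le\beta_j$, and the same holds for each $A^{(k)}$. Moreover $\varepsilon_k=\|\operatorname{Im}Z_k\|\to0$. Since $1\in\sigma(\operatorname{Re}Z_k)$ for all $k$, we get $1\in\sigma(A)$.

It remains to check that $\sigma_e(\operatorname{Re}A)$ is an interval. For $0\le t\le1$, the eigenvalues of $\operatorname{Re}Z_k+it\operatorname{Im}Z_k$ lie in the union of the closed $\varepsilon_k$-discs about $\sigma(\operatorname{Re}Z_k)$. The number of eigenvalues in each component is independent of $t$, and at $t=1$ all eigenvalues are zero. So this union is connected and contains $0$.

Therefore, if $\lambda\in\sigma(\operatorname{Re}Z_k)$, every point between $0$ and $\lambda$ is within $\varepsilon_k$ of $\sigma(\operatorname{Re}Z_k)$. The set $\sigma_e(\operatorname{Re}A)$ consists of the subsequential limits of such eigenvalues as $k\to\infty$. It is thus star-shaped about $0$, and so an interval.

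Hence $A\in\mathcal A_\beta$. By (F), $\Gamma_{n_k}(A)=\Gamma_{n_k}(A^{(k)})$ for every $k$, which contradicts $1\in\sigma(A)$. This completes the proof of Theorem A. ∎

## 5. The upper bounds in Theorem B

### 5.1 Resolvent norms from samples

Let $V\in\mathcal U$ and $H=-\Delta+V$. Let $\mathcal E_n\subset H^2(\mathbb R^d)$ be spanned by the functions
$$x^\alpha\prod_{j=1}^d(m^2-x_j^2)_+^2,\qquad m=1,\dots,n,\quad|\alpha|\le n.$$
The union of these increasing spaces is dense in $H^2$. To see this, divide a test function supported in $(-m,m)^d$ by the product, and approximate the quotient by polynomials in $C^2([-m,m]^d)$.

The step functions $V_n(x)=V(\lfloor nx\rfloor/n)$ converge uniformly to $V$. Define
$$g_n(z)=\min\{\|(-\Delta+V_n-z)u\|:\ u\in\mathcal E_n,\ \|u\|=1\}.$$
These functions are $1$-Lipschitz and converge to $\nu(H-z)$. Complex conjugation shows that $\nu(H-z)=\nu(H^*-\bar z)$. Hence
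$$g_n\to\gamma_H\quad\text{locally uniformly.}\tag{2}$$

The condition $g_n(z)>q$ says that a certain matrix is positive definite. In a basis selected from the spanning functions, its entries are polynomials with rational coefficients in $q$, $z$, finitely many samples of $V$, and their conjugates. So the condition is decidable. By Lemma 5, $\mathcal U$ and all its subclasses have SCI at most $2$.

### 5.2 An explicit threshold

Put $\ell_l=\lceil\log_2(2+N_V(2^{-l}))\rceil$. Since $N_V$ is nonincreasing, (1) implies $\sum_l2^{-l}\ell_l<\infty$. For positive integers $k,M,m$ define
$$L=k+M+1,\qquad\varepsilon=\varepsilon(k,M)=\frac1{10kL^2},\qquad a=M\,2^{2^m}\Big(\frac{10dM}\varepsilon\Big)^{2d},$$
$$\tau(k,M,m)=\frac\varepsilon4\,3^{-1-a^2/\varepsilon^2}.$$
The number $\tau$ is rational, and $2\tau<\frac12\theta(a,\varepsilon)$.

**Proposition 7.** *Suppose that*
$$\|V\|_\infty\le M,\qquad\sum_{l\ge m}2^{-l}\ell_l\le\frac{\varepsilon(k,M)}{16d}.\tag{3}$$
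*If $|z|\le k$ and $\gamma_H(z)\le2\tau(k,M,m)$, then $\operatorname{dist}(z,\sigma(H))\le1/k$.*

*Proof.* Let $J=(1-\Delta)^{-1/2}$. The Kato–Seiler–Simon inequality [15, Thm 4.1] states that
$$\|f(x)g(-i\nabla)\|_{\mathfrak S_p}\le(2\pi)^{-d/p}\|f\|_{L^p}\|g\|_{L^p}\qquad(2\le p<\infty).$$
Take $p=2d$, and note that $\int(1+|\xi|^2)^{-d}d\xi\le\pi^d$. If $|f|\le b$ and $f$ vanishes outside a set of measure at most $N\in\mathbb N$, we obtain
$$s_j(JfJ)\le b\min\{1,(N/j)^{1/(2d)}\},\qquad\|JfJ\|_\omega\le b(1+\log N+2d).\tag{4}$$

Write $W=\operatorname{Im}V=W_0+\sum_{l>m}W_l$, where
$$W_0=W\mathbf 1_{\{|W|>2^{-m}\}},\qquad W_l=W\mathbf 1_{\{2^{-l}<|W|\le2^{1-l}\}}.$$
By (4) with $N=2^{\ell_l}$, we have $\|JW_lJ\|_\omega\le8d\,2^{-l}\ell_l$. By (3), these norms sum to at most $\varepsilon/2$.

Condition (3) also gives $\ell_m\le2^m$. So (4) applies to $W_0$ with $b=M$ and $N=2^{2^m}$. Split off the $r=N^2(10dM/\varepsilon)^{4d}$ eigenvalues of $JW_0J$ of largest modulus. This part has Hilbert–Schmidt norm at most $M\sqrt r=a$. Since $r+j\ge\sqrt{rj}$, the remainder has Matsaev norm at most
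$$MN^{1/(2d)}r^{-1/(4d)}\sum_{j\ge1}j^{-1-1/(4d)}\le\frac{(4d+1)\varepsilon}{10d}\le\frac\varepsilon2 .$$
Thus $JWJ$ has type $(a,\varepsilon)$.

Let $T=-\Delta+\operatorname{Re}V$ and $c=M+1$. Since $T+c\ge1-\Delta$, the operator $J^{-1}(T+c)^{-1/2}$ is a contraction. So $(T+c)^{-1/2}W(T+c)^{-1/2}$ has type $(a,\varepsilon)$. Lemma 3 now gives the result. ∎

### 5.3 Proof of Theorem B(1)

The algorithm estimates $M$ and $m$ from the samples. Let $S_n=\{x\in2^{-n}\mathbb Z^d:|x|\le n\}$. Let $M_n$ be the least positive integer with $M_n\ge\max_{S_n}|V|$. Define $\ell_{l,n}$ like $\ell_l$, but using only points of $S_n$. By continuity of $V$, the sequence $M_n$ is eventually equal to some $M\ge\|V\|_\infty$, and $\ell_{l,n}\uparrow\ell_l$.

For $k\le n$, let $m_{k,n}$ be the least $m\in\{1,\dots,n+1\}$ with
$$\sum_{l=m}^n2^{-l}\ell_{l,n}\le\frac{\varepsilon(k,M_n)}{16d}.$$
Once $M_n$ has stabilised, $m_{k,n}$ is nondecreasing in $n$, and it is bounded because $\sum2^{-l}\ell_l<\infty$. By monotone convergence its final value satisfies (3). Define
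$$X_{k,n}=\{z\in\mathbb G_n:\ |z|\le k,\ g_n(z)\le\tau(k,M_n,m_{k,n})\}.$$

Fix $k$. For large $n$ the threshold is a constant $\tau$ with $1/n\le\tau/2$, and by (2) we have $|g_n-\gamma_H|\le\tau/2$ on $\{|z|\le k\}$. For such $n$:

* every point of $X_{k,n}$ is within $1/k$ of $\sigma(H)$, by Proposition 7;
* every $\lambda\in\sigma(H)$ with $|\lambda|\le k-1$ is within $1/n$ of $X_{k,n}$;
* every other point of $\sigma(H)$ has chordal distance at most $2/k$ from $\infty$.

Therefore
$$\mathsf d(X_{k,n},\sigma(H))\le2/k\qquad\text{for all }n\ge n_0(k,V).\tag{5}$$

We do not know $n_0(k,V)$, so we choose $k$ by a consistency test, as in Lepski's method in statistics. Let $k(n)$ be the largest $k\le n$ such that
$$\mathsf d(X_{i,n},X_{j,n})\le4/i\qquad\text{for all }1\le i\le j\le k,$$
and output $\Gamma_n(V)=X_{k(n),n}$. This is arithmetic, since the squared chordal distances involved are rational.

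Fix $i$. By (5), $k(n)\ge i$ for all large $n$. The test and (5) then give $\mathsf d(\Gamma_n(V),\sigma(H))\le6/i$ for all large $n$. Hence $\Gamma_n(V)\to\sigma(H)$. ∎

### 5.4 Proof of Theorem B(2) and B(3)

Suppose $\int_1^\infty w(r)\,dr/r<\infty$, or equivalently $\sum_{j\ge0}w(2^j)<\infty$. Put $h(t)=\#\{j\ge0:w(2^j)>t\}$. For $V\in\mathcal U_w$, the inequality $|\operatorname{Im}V(x)|>t$ forces $|x|<2^{h(t)}$. So $N_V(t)\le2^{d(h(t)+1)}$. Since $\int_0^\infty h(t)\,dt=\sum_jw(2^j)$, condition (1) holds, and the SCI is $1$.

In the divergent case, the upper bound is in §5.1 and the lower bound follows from Theorem C, proved below.

For part 3, let $V$ be continuous and vanish at infinity. By Weyl's theorem and the analytic Fredholm theorem, $\sigma(H)$ consists of $[0,\infty)$ and isolated eigenvalues. Proposition 4 applies with $\mathcal H_n=\mathcal E_n$, $T=-\Delta+\operatorname{Re}V$ and $B=\operatorname{Im}V$. Since $V_n\to V$ uniformly, the compressions $\widetilde H_n$ of $-\Delta+V_n$ to $\mathcal E_n$ satisfy $\gamma_{\widetilde H_n}\to\gamma_H$ locally uniformly. Output
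$$\{z\in\mathbb G_n:\ z\in[0,\infty)\text{ or }\gamma_{\widetilde H_n}(z)\le1/n\}.$$
This is arithmetic: if $E$ is the Gram matrix of the basis and $F$ is the matrix of the form of $-\Delta+V_n-z$, then $\gamma_{\widetilde H_n}(z)>q$ means that $F^*E^{-1}F-q^2E$ is positive definite.

All limit points of the outputs lie in $\sigma(H)$, and $[0,\infty)$ is approximated. Let $\lambda$ be an isolated eigenvalue. On any sufficiently small circle about $\lambda$, the functions $\gamma_{\widetilde H_n}$ are eventually bounded away from zero, while $\gamma_{\widetilde H_n}(\lambda)\to0$. By the maximum principle for the resolvent, $\widetilde H_n$ has an eigenvalue inside the circle for large $n$. So $\lambda$ is approximated too. ∎

## 6. Proof of Theorem C

We construct potentials whose spectrum is a half-line, and move its endpoint without changing the values already sampled. That one-sided Fourier support preserves the free spectrum goes back to Gasymov [8] for periodic potentials. The triangularity argument in Lemma 8 is Ringrose's [13].

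### 6.1 The potentials

Write $x=(x_1,x')$, where $x'$ is absent if $d=1$. Choose a smooth $\psi\ge0$, compactly supported in $\{|x-(\frac34,0)|<\frac14\}$, with $\frac1\pi\int\psi(t,0)\,dt/t=1$. Let $\Pi$ be the Fourier multiplier $\mathbf 1_{\{\xi_1>0\}}$, and put
$$\Phi(x)=2i\,\Pi\psi(x)=\frac1\pi\int_{\mathbb R}\frac{\psi(t,x')}{t-x_1-i0}\,dt .$$
The Fourier transform $\widehat\Phi$ is bounded, rapidly decreasing, and supported in $\{\xi_1\ge0\}$. So $\Phi$ is smooth with bounded derivatives. The integral formula gives
$$\operatorname{Im}\Phi=\psi,\quad\Phi(0)=1,\quad\Phi=0\text{ for }|x'|\ge1,\quad|\partial^\alpha\Phi(x)|\le C_\alpha(1+|x|)^{-1-\alpha_1}.\tag{6}$$

For a bounded real sequence $a=(a_j)_{j\ge1}$ define
$$V_a(x)=\sum_{j\ge1}a_j\big(\Phi(2^{-j}x)-1\big).$$
Since $|\Phi(2^{-j}x)-1|\le C2^{-j}|x|$, the series converges locally uniformly, and so do all its derivatives. For finitely supported $a$, write $\Sigma(a)=\sum_ja_j$.

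**Lemma 8.** *If $a$ is finitely supported, then $\sigma(-\Delta+V_a)=[-\Sigma(a),\infty)$.*

*Proof.* The function $q=V_a+\Sigma(a)$ vanishes at infinity, so $[0,\infty)\subset\sigma(-\Delta+q)$. Let $z\notin[0,\infty)$. The operator $K=q(-\Delta-z)^{-1}$ is compact.

Let $E$ be the spectral measure of $-i\partial_1$. Since $\widehat q$ is integrable and supported in $\{\xi_1\ge0\}$, the operator $K$ leaves $\operatorname{ran}E([s,\infty))$ invariant for every $s$.

There is a finite partition of $\mathbb R$ into intervals $I_l$ with $\|E(I_l)K\|<1$ for all $l$. Indeed, approximate $K$ by a finite-rank operator, and use that each $\|E(\cdot)f\|^2$ is a finite measure without atoms. With respect to this partition, $I+K$ is block triangular with invertible diagonal blocks. Hence $-\Delta+q-z=(I+K)(-\Delta-z)$ is invertible. ∎

**Lemma 9.** *There are $\delta>0$ and numbers $\mu_j>0$ with $\sum\mu_j=\infty$ such that $V_a$ satisfies the three conditions of Theorem C whenever*
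$$|a_j|\le\mu_j\quad\text{and}\quad|a_1+\dots+a_j|\le2\delta\qquad\text{for all }j.\tag{7}$$

*Proof.* Condition (7) gives $|a_j|\le4\delta$. By (6),
$$\Big|V_a(x)+\sum_{2^j\le|x|}a_j\Big|\le C\sum_{2^j\le|x|}|a_j|\frac{2^j}{|x|}+C\sum_{2^j>|x|}|a_j|\frac{|x|}{2^j}\le16C\delta .$$
For $\alpha\ne0$ we have $|\partial^\alpha V_a|\le C_\alpha\sum_j|a_j|2^{-j}\le4C_\alpha\delta$. So $\|V_a\|_{C^m}\le\eta$ if $\delta$ is small.

The functions $\psi(2^{-j}\cdot)$ are supported in the disjoint annuli $2^{j-1}<|x|<2^j$. Hence $|\operatorname{Im}V_a(x)|\le w(|x|)$, provided that $\mu_j\le w(2^j)/\|\psi\|_\infty$.

For smooth $f$, the Hardy–Krause variation is
$$\operatorname{TV}_r(f)=\sum_{\emptyset\ne u\subset\{1,\dots,d\}}\int_{[-r,r]^u}\Big|\Big(\prod_{i\in u}\partial_i\Big)f\Big|\,dx_u,$$
where the coordinates outside $u$ are set equal to $r$. By (6), $\operatorname{TV}_r(\Phi)\le C_*\min\{1,r\}$ for some constant $C_*$. By scaling,
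$$\operatorname{TV}_r(V_a)\le C_*\sum_j\mu_j\min\{1,2^{-j}r\}.\tag{8}$$

Put $\kappa=1/(3C_*)$ and $\bar\mu_j=\min\{w(2^j)/\|\psi\|_\infty,\ \kappa\phi(0)\}$. Then $\sum\bar\mu_j=\infty$ by the assumption on $w$. Define recursively
$$\mu_j=\min\Big\{\bar\mu_j,\ \tfrac12\Big(\kappa\phi(2^j)-\sum_{i<j}\mu_i\Big)\Big\}.$$
By induction, $\mu_j>0$ and $\sum_{i\le j}\mu_i<\kappa\phi(2^j)$. If $\sum\mu_j$ were finite, the unboundedness of $\phi$ would give $\mu_j=\bar\mu_j$ for all large $j$, a contradiction. Finally, splitting the sum in (8) at $2^j=r$ bounds its right side by $C_*(\kappa\phi(r)+2\kappa\phi(0))\le\phi(r)$. ∎

### 6.2 The diagonal argument

Suppose that algorithms $\Gamma_n$ converge to the spectrum on the class in Theorem C. Call $a$ *admissible* if it is finitely supported and all the inequalities in (7) are strict. Put $t_k=0$ for even $k$ and $t_k=-\delta$ for odd $k$. Starting from $a^{(0)}=0$, we construct admissible sequences $a^{(k)}$ with
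$$|\Sigma(a^{(k)})-t_k|<\delta/4 .$$

Suppose $a^{(k)}$ is given. By Lemma 8 there is $n_k>k$ such that
$$\operatorname{dist}\big(0,\Gamma_{n_k}(V_{a^{(k)}})\big)\ \begin{cases}<\delta/4,&k\text{ even},\\>3\delta/4,&k\text{ odd}.\end{cases}\tag{9}$$
Let $\mathcal S_k$ be the finite set of all points sampled in this computation and in the corresponding computations at earlier stages.

The map $\mathcal R:b\mapsto V_b|_{\mathcal S_k}$ is real-linear on the finitely supported real sequences, and its range is finite-dimensional. Choose a linear right inverse $\mathcal L$, defined on that range. There is $j_0$ such that $a^{(k)}$ and all sequences in the image of $\mathcal L$ are supported in $\{1,\dots,j_0\}$.

Since $\sum\mu_j=\infty$, for each $h>j_0$ there is a finitely supported sequence $b^h$, supported in $\{j\ge h\}$ and with entries of one sign, such that
$$|b_j^h|\le\mu_j/2,\qquad\Sigma(b^h)=t_{k+1}-\Sigma(a^{(k)}).$$
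Then $\|b^h\|_{\ell^1}\le2\delta$, so $|V_{b^h}(x)|\le2C\delta\,2^{-h}|x|$. Therefore $c^h=\mathcal L\mathcal Rb^h$ tends to $0$ in $\ell^1$ as $h\to\infty$. Set
$$a^{(k+1)}=a^{(k)}+b^h-c^h .$$
By construction,
$$V_{a^{(k+1)}}=V_{a^{(k)}}\quad\text{on }\mathcal S_k.\tag{10}$$

This sequence is admissible for large $h$. Indeed, its first $j_0$ entries tend to those of $a^{(k)}$, and its later entries are those of $b^h$. Its later partial sums lie between $\Sigma(a^{(k)})-\Sigma(c^h)$ and $t_{k+1}-\Sigma(c^h)$. Choose such an $h$ with $h>k$ and $\|c^h\|_{\ell^1}<2^{-k}\delta/4$. This completes the induction.

For $k\ge j$ we have $|a_j^{(k+1)}-a_j^{(k)}|\le2^{-k}\delta$. So $a^{(k)}$ converges coordinatewise to a sequence $a$ satisfying (7), and $V_a$ belongs to the class by Lemma 9. By dominated convergence, $V_{a^{(k)}}\to V_a$ pointwise. Since the sets $\mathcal S_k$ increase, (10) shows that $V_a=V_{a^{(k)}}$ on $\mathcal S_k$ for every $k$.

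By (F), $\Gamma_{n_k}(V_a)=\Gamma_{n_k}(V_{a^{(k)}})$ for every $k$. By (9), the sequence $\Gamma_n(V_a)$ does not converge. This contradiction proves Theorem C, and completes the proof of Theorem B. ∎

## References

1. J. Ben-Artzi, M. J. Colbrook, A. C. Hansen, O. Nevanlinna, M. Seidel, *Computing spectra – On the Solvability Complexity Index hierarchy and towers of algorithms*, arXiv:1508.03280.
2. J. Ben-Artzi, M. Marletta, F. Rösler, *Universal algorithms for computing spectra of periodic operators*, Numer. Math. 150 (2022), 719–767.
3. S. Bögli, *Local convergence of spectra and pseudospectra*, J. Spectr. Theory 8 (2018), 1051–1098.
4. S. Bögli, M. Marletta, C. Tretter, *The essential numerical range for unbounded linear operators*, J. Funct. Anal. 279 (2020), 108509.
5. A. Buchinger, M. Lindner, M. Wittig, *Localizing spectra and pseudospectra of a class of unbounded operators on Hilbert space*, arXiv:2611.34335.
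6. M. J. Colbrook, G. Coote, *Sharp computational bounds for spectral types of Schrödinger operators*, arXiv:2609.08945.
7. M. J. Colbrook, A. C. Hansen, *The foundations of spectral computations via the Solvability Complexity Index hierarchy*, J. Eur. Math. Soc. 25 (2023).
8. M. G. Gasymov, *Spectral analysis of a class of second-order non-self-adjoint differential operators*, Funct. Anal. Appl. 14 (1980).
9. M. I. Gil', *Operator Functions and Localization of Spectra*, Lecture Notes in Math. 1830, Springer, 2003.
10. I. C. Gohberg, M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, AMS, 1970.
11. P. Henrici, *Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices*, Numer. Math. 4 (1962).
12. W. Kahan, *Every $n\times n$ matrix $Z$ with real spectrum satisfies $\|Z-Z^*\|\le\|Z+Z^*\|(\log_2n+0.038)$*, Proc. Amer. Math. Soc. 39 (1973).
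13. J. R. Ringrose, *Super-diagonal forms for compact linear operators*, Proc. London Math. Soc. 12 (1962).
14. F. Rösler, *On the Solvability Complexity Index for unbounded selfadjoint and Schrödinger operators*, Integral Equations Operator Theory 91 (2019), 54; arXiv:1902.11087.
15. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
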